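\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A counterexample to sensitivity monotonicity\\ for slotted ALOHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In slotted ALOHA, finitely many queues share a collision channel, and in every slot each nonempty queue transmits with a fixed probability. Luo and Ephremides (2006) conjectured that the stationary distribution responds monotonically to these probabilities, and showed that this would determine the stability region for all arrival distributions. We show that monotonicity fails for three users whose arrivals are independent, i.i.d.\ in time and two-valued. Raising one transmission probability can strictly increase, for every group of users at once, the stationary probability that the group is silent. With four users, the values of one transmission probability for which the system is stable need not form an interval. The proof reduces the problem to the effect of a single large batch of packets, which is then estimated by level-crossing arguments.
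\end{abstract}

\section{Introduction}

In the slotted ALOHA protocol, $N$ users send packets over a common channel. In each time slot, every user $i$ who has a packet transmits it with probability $p_i$, independently of the others. The packet leaves the system if nobody else transmits in that slot, and otherwise stays in its queue. The queue lengths therefore satisfy
\begin{equation*}
Q_i(t+1)=Q_i(t)-D_i(t)+A_i(t),
\end{equation*}
where $D_i(t)$ is the indicator that user $i$ transmits alone, and the arrival vectors $A(t)$ are i.i.d.\ with mean $(\lambda_1,\dots,\lambda_N)$. We call the system {\em stable} if, from every initial state, it next visits the empty state in finite expected time. It then has a unique stationary distribution.

The study of stability goes back to Tsybakov and Mikhailov \cite{TM}, who solved the case of two users. A long-standing conjecture (see \cite{RE}, and \cite{XWW} for its history) says that, up to boundary points, the arrival rates that can be stabilized are those for which
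\begin{equation}
\lambda_i\leq p_i\prod_{j\neq i}(1-p_j),\quad i=1,\dots,N,\qquad\text{for some }(p_1,\dots,p_N)\in[0,1]^N.
\label{eq:region}
\end{equation}
Anantharam \cite{Ana} proved this for a particular law of correlated arrivals, and Bordenave, McDonald and Proutiere \cite{BMP} proved an asymptotic version for large $N$. For given transmission probabilities, Szpankowski \cite{Szp} expressed the stability condition through the stationary distributions of smaller systems. These distributions are in general unknown.

Luo and Ephremides \cite{LE} identified the dependence of the stationary distribution on the $p_i$ as the main obstacle. They conjectured that this dependence is monotone, and showed that their {\em sensitivity monotonicity conjecture} would yield \eqref{eq:region} whatever the arrival distribution; see also the discussion in \cite{BMP}. Their setting includes more general channels. For the collision channel we paraphrase the property as follows: as long as the system remains stable, a user who raises its transmission probability cannot make the channel quieter. In particular, a user who has service to spare could always slow down without harming anybody else.

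We show that this is false. So that the answer does not depend on how quietness is measured, we treat all silence probabilities together, along with the probabilities that the other users' queues are empty.

\begin{theorem} \label{thm:main}
There is a system of three users, with $p_2=p_3=1/2$ and with independent arrival variables $A_i(t)$ that take two values each, which is stable for every $p_1=p\in[1/2,1]$ and has the following property. Let $\sP_p$ denote stationary probability. There are numbers $1/2<p'<p''<1$ such that
\begin{equation}
\sP_{p'}(G)<\sP_{p''}(G)<\sP_{1/2}(G)
\label{eq:main}
\end{equation}
for each of the events
\begin{equation}
\begin{aligned}
G&=\{\text{no user in $U$ transmits}\}, &&\emptyset\neq U\subseteq\{1,2,3\},\\
G&=\{Q_i=0\text{ for all }i\in U\}, &&\emptyset\neq U\subseteq\{2,3\}.
\end{aligned}
\label{eq:events}
\end{equation}
\end{theorem}

Thus none of these probabilities is monotone in $p_1$, in either direction. The failure also affects stability itself.

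\begin{corollary} \label{cor:four}
There is a system of four users with independent two-valued arrivals, and fixed $p_2,p_3,p_4$, which is stable for $p_1=1/2$ and for $p_1=p''$, but unstable for the intermediate value $p_1=p'$. At $p_1=p'$, the first three queues still become simultaneously empty at intervals of bounded mean length, while the fourth tends to infinity with positive probability.
\end{corollary}

\begin{remark}
{\rm
In the corollary, user 1 destabilizes another user by transmitting with {\em smaller} probability, although its own queue remains stable. Xie, Walsh and Weber \cite{XWW} proved that, for given arrival rates, the vectors $(p_1,\dots,p_N)$ satisfying the inequalities in \eqref{eq:region} form a convex set. The set of vectors that actually stabilize the queues need not be convex.
}
\end{remark}

\begin{remark}
{\rm
Our example has small arrival rates, so it does not contradict the conjecture on the region \eqref{eq:region}; it only closes the route through monotonicity. Two of its users receive packets in batches. We leave open whether monotonicity holds for two users, or when all arrivals are Bernoulli.
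}
\end{remark}

The mechanism is the following. User 1 occasionally receives a very large batch, and sends it most efficiently while the lightly loaded user 2 is empty. Slowing down has a cost: user 1 makes fewer attempts before user 2 receives new packets. It also has a benefit: user 2 may get rid of a last remaining packet. If that packet were served at its usual rate, the two effects would cancel to first order. But the batch creates a backlog at user 3, who obstructs user 2, and so the cost prevails.

The proof has two steps. In Section \ref{sec:rare} we expand stationary expectations in the frequency of the large batches. In Section \ref{sec:proof} we use conservation of flow to remove the part of the expansion that does not depend on $p_1$, and estimate what is left.

\section{The effect of a rare batch} \label{sec:rare}

From now on $p_2=p_3=1/2$ and $p_1=p\in[1/2,1]$. In each slot, independently,
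\begin{center}
\begin{tabular}{l}
user 1 receives $B$ packets with probability $\beta$,\\
user 2 receives $4$ packets with probability $\eps$,\\
user 3 receives $1$ packet with probability $1/8$,
\end{tabular}
\end{center}
and otherwise they receive nothing. We assume throughout that $\eps\leq1/100$ and $\beta B\leq1/100$. Eventually we shall choose $\eps$ small, then $B$ large, and then $\beta$ small.

We need a standard drift estimate; compare Hajek \cite{Haj}.

\begin{lemma} \label{lem:drift}
For each $M$ there is $\gamma=\gamma(M)>0$ such that
\begin{equation}
|\Delta|\leq M,\quad \sE\Delta\leq-1/8\qquad\Longrightarrow\qquad \sE e^{16\gamma\Delta}\leq e^{-\gamma}.
\label{eq:mgf}
\end{equation}
Suppose a nonnegative process starts at $v$ and, whenever it is positive, has an increment bounded by $M$ in absolute value with conditional mean at most $-1/8$. Then its hitting time $\tau$ of zero satisfies
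\begin{equation*}
\sE\tau\leq8v,\qquad \sP(\tau>t)\leq e^{\gamma(16v-t)}.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\sE e^{16\gamma\Delta}\leq1-2\gamma+O(M^2\gamma^2)$ as $\gamma\to0$, which gives \eqref{eq:mgf}. If $V_t$ denotes the process, then $V_t+t/8$ and $e^{\gamma(16V_t+t)}$, stopped at $\tau$, are nonnegative supermartingales. The two bounds follow.
\end{proof}

The lemma applies to $V:=4Q_1+Q_2+Q_3$. Indeed, arrivals increase $V$ by less than $1/4$ per slot on average. If $Q_1>0$, user 1 succeeds with probability at least $1/8$. If $Q_1=0$ and $V>0$, one of the other users succeeds with probability $1/2$. In both cases departures decrease $V$ by at least $1/2$ on average. The system is therefore stable. For later use, note that the drift remains at most $-1/8$ if an outside user transmits in each slot with conditional probability at most $1/4$, independently of the other decisions in that slot.

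The stationary expectation of a bounded function is its expected sum over a cycle from the empty state, divided by the expected length of the cycle. For fixed $B$, the tail bound of Lemma \ref{lem:drift} is uniform in the other parameters. Hence such expectations, and expected sums up to the hitting time of the empty state, are continuous in $p$ and $\beta$. They are also continuous in $\alpha\in[0,1/4]$ if the outside user transmits with constant probability $\alpha$.

We now introduce two Markov chains for the pair $X=(X_2,X_3):=(Q_2,Q_3)$.

\begin{definition}
The {\em quiet chain} describes $X$ when user 1 never transmits. Its stationary distribution is denoted by $\pi$. The {\em burst chain} describes $X$ when user 1 transmits with probability $p$ in every slot, and $X(0)$ has law $\pi$. A slot of the burst chain is {\em free} if user 1 does not transmit in it. We let $\sigma$ be the time just after the $B$th success of user 1, so that $\sigma\geq B$.
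\end{definition}

The following is a light-traffic derivative of the kind studied by Reiman and Simon \cite{RS}. We give a direct proof. Write $y:=p\one\{Q_1>0\}$ for the conditional probability that user 1 transmits, and $\sE_p$ for stationary expectation in the full system.

\begin{proposition} \label{prop:rare}
Let $a$ and $\varphi$ be bounded functions on $\ZZ_+^2$ with $\pi(a)=0$. Put
\begin{equation*}
\psi(x):=\sE_x\sum_{t<\tau}a(X(t)),
\end{equation*}
where $X$ is the quiet chain and $\tau\geq0$ is its hitting time of the origin. For the burst chain, put
\begin{equation}
J_B(p):=\sE\left[\sum_{t<\sigma}\big((1-p)a+p\varphi\big)(X(t))+\psi(X(\sigma))\right].
\label{eq:J}
\end{equation}
Then
\begin{equation*}
\lim_{\beta\to0}\frac1\beta\sE_p\big[(1-y)a(X)+y\varphi(X)\big]=J_B(p)-\pi(\psi).
\end{equation*}
\end{proposition}

\begin{proof}
Let $R:=(1-y)a(X)+y\varphi(X)$. Let $H_\beta(x)$ be the expected sum of $R$ until the full system empties, starting from $Q_1=B$ and $X=x$.

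Start the full system and the quiet chain empty, and couple them until user 1 receives its first batch. That batch first appears in the queue at time $s$ with probability $\beta(1-\beta)^{s-1}$, independently of the quiet chain. Let $\tau^+$ be the return time of the quiet chain to the origin. The expected sum of $a$ over its cycle is $\pi(a)\sE\tau^+=0$. Subtracting this, and applying the Markov property at time $s$, we find that the expected sum of $R$ over a cycle of the full system equals
\begin{equation*}
\beta\sE\sum_{s=1}^{\tau^+}(1-\beta)^{s-1}\big(H_\beta-\psi\big)(X(s)),
\end{equation*}
where $X$ is the quiet chain. By Lemma \ref{lem:drift}, the $s$th term is $O(B+s)$ uniformly in $\beta$, and $\tau^+$ has a finite second moment. By dominated convergence, the expectation tends to $\pi(H_0-\psi)\sE\tau^+$. The expected cycle length of the full system tends to $\sE\tau^+$. Finally, $\pi(H_0)=J_B(p)$ by the strong Markov property at $\sigma$.
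\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

In this section $C$ denotes an absolute constant whose value may change, and $\eps$ is assumed to be smaller than a suitable absolute constant. Split $\ZZ_+^2$ into the classes $00$, $10$, $01$, $11$, where the first digit is $\one\{x_2>0\}$ and the second is $\one\{x_3>0\}$. If $f$ is constant on each class, we write $f_{00},\dots,f_{11}$ for its values. Likewise $\pi_{00},\dots,\pi_{11}$ are the masses of the classes.

Let $w(x)$ be the probability that users 2 and 3 are both silent in state $x$. Let $d(x)$ be the vector of their success probabilities when user 1 is silent. Then
\begin{center}
\begin{tabular}{c|cccc}
 & $00$ & $10$ & $01$ & $11$\\ \hline
$w$ & $1$ & $1/2$ & $1/2$ & $1/4$\\
$d$ & $(0,0)$ & $(1/2,0)$ & $(0,1/2)$ & $(1/4,1/4)$
\end{tabular}
\end{center}
Put $\lambda:=(4\eps,1/8)$. In equilibrium departure rates equal arrival rates, so
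\begin{equation}
\pi(d)=\lambda,\qquad \sE_p[(1-y)d(X)]=\lambda,\qquad \sE_p[yw(X)]=\beta B.
\label{eq:flow}
\end{equation}
The first identity gives
\begin{equation}
\pi_{00}=1-2(4\eps+1/8)\geq1/2,\qquad \pi(x_2>0)\leq16\eps.
\label{eq:pi}
\end{equation}

Fix one of the events $G$ in \eqref{eq:events}. Let $f(x)$ be its conditional probability given that $X=x$ and user 1 is silent, and $g(x)$ its conditional probability given that $X=x$ and user 1 transmits. In every case, $f$ and $g$ are constant on the classes and nonincreasing, with
\begin{equation*}
f_{00}=1,\qquad g_{11}\leq1/2.
\end{equation*}
Define a number $c$, and functions $a$ and $\varphi$ that are constant on the classes, by
\begin{gather*}
a_{10}:=f_{10}+f_{01}-2f_{11},\qquad c:=1+a_{10}\frac{\pi_{10}}{\pi_{00}},\qquad a_{00}:=1-c,\qquad a_{01}=a_{11}:=0,\\
\varphi:=g-c+4(c-g_{11})w.
\end{gather*}
None of these depends on $p$, $B$ or $\beta$. We have $0\leq a_{10}\leq2$, $1\leq c\leq3$ and $\pi(a)=0$. Moreover,
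\begin{equation}
\begin{gathered}
\varphi_{11}=0,\qquad \varphi_{01}=c+g_{01}-2g_{11}\geq\tfrac12,\qquad \varphi_{10}=c+g_{10}-2g_{11}\geq\tfrac12,\\
\varphi_{00}+a_{00}=1+2c+g_{00}-4g_{11}\geq\tfrac32.
\end{gathered}
\label{eq:phi}
\end{equation}
From now on, $\psi$ and $J_B$ refer to this choice of $a$ and $\varphi$.

\begin{lemma}[Reduction lemma] \label{lem:reduction}
For all $p,\tilde p\in[1/2,1]$,
\begin{equation*}
\lim_{\beta\to0}\frac{\sP_p(G)-\sP_{\tilde p}(G)}{\beta}=J_B(p)-J_B(\tilde p).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\ell:=(2c+2f_{01}-4f_{11},\ 2c-2f_{01})$. Checking the four classes shows that $f=a+c-\ell\cdot d$. Hence, by \eqref{eq:flow},
\begin{align*}
\sP_p(G)&=\sE_p[(1-y)f(X)+yg(X)]\\
&=c-\ell\cdot\lambda+\sE_p\big[(1-y)a(X)+y(g(X)-c)\big]\\
&=c-\ell\cdot\lambda-4(c-g_{11})\beta B+\sE_p\big[(1-y)a(X)+y\varphi(X)\big].
\end{align*}
Only the last term depends on $p$, and Proposition \ref{prop:rare} applies to it.
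\end{proof}

We shall compare the values $p=1/2$, $p=1-\delta$ and $p=1$, where
\begin{equation*}
\delta:=\eps^{3/2}.
\end{equation*}
The next three lemmas concern the last two values. Let $\theta:=\gamma(4)$ be as in Lemma \ref{lem:drift}. For a slot $t$ of the burst chain, put
\begin{equation*}
\xi(t):=16A_2(t)-A_3(t)+\one\{\text{slot $t$ is free}\}.
\end{equation*}
These variables are i.i.d. For $p\in\{1-\delta,1\}$, we have $\sE e^{\theta\xi(t)}\to(7+e^{-\theta})/8$ as $\eps\to0$. So there is an absolute constant $\rho<1$ such that, for small $\eps$,
\begin{equation}
\sE e^{\theta\xi(t)}\leq\rho.
\label{eq:rho}
\end{equation}

We first show that the period after a burst contributes little to \eqref{eq:J}.

\begin{lemma} \label{lem:after}
We have $\psi\geq0$, and for $p\in\{1-\delta,1\}$,
\begin{equation*}
\limsup_{B\to\infty}\sE\psi(X(\sigma))\leq C\eps.
\end{equation*}
\end{lemma}

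\begin{proof}
Away from the origin $0\leq a\leq2$. So $\psi\geq0$, and $\psi(k,0)\leq16k$ by Lemma \ref{lem:drift}. Run the quiet chain from $x$, let $\zeta\geq0$ be the first time that $X_3=0$, and put $Y:=X_2(\zeta)$. Since $a$ vanishes when $x_3>0$,
\begin{equation*}
\psi(x)=\sE_x\psi(Y,0)\leq16\sE_xY.
\end{equation*}

If $Y>0$, then $\zeta$ falls in a busy period of user 2. Suppose this period starts at time $s\leq\zeta$ in state $x'$, and lasts $L$ slots. Each queue decreases by at most one per slot, so $Y\leq L-(\zeta-s)\leq L-x_3'$. While $X_2>0$, the drift of $X_2$ is at most $4\eps-1/4\leq-1/8$. Lemma \ref{lem:drift} therefore gives
\begin{equation*}
\sE_{x'}(L-x_3')^+=\sum_{t\geq x_3'}\sP_{x'}(L>t)\leq Ce^{\theta(16x_2'-x_3')}.
\end{equation*}
Apart from a possible initial one, every busy period is started by an arrival in some slot $t$, which has probability $\eps$. It then has $x_2'=4$ and $x_3'\geq X_3(t)-1$. Summing over busy periods, we obtain
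\begin{equation*}
\sE_xY\leq Ce^{\theta(16x_2-x_3)}+C\eps\sE_x\sum_{t<\zeta}e^{-\theta X_3(t)}.
\end{equation*}
Before time $\zeta$, the drift of $X_3$ is at most $-1/8$. By convexity, the drift of $e^{-\theta X_3}$ is then at least $(\theta/8)e^{-\theta X_3}$. As $0\leq e^{-\theta X_3}\leq1$, the last expectation is at most $8/\theta$. Thus
\begin{equation}
\psi(x)\leq Ce^{\theta(16x_2-x_3)}+C\eps.
\label{eq:psi}
\end{equation}

For the quiet chain, \eqref{eq:mgf} also gives
\begin{equation*}
\sE e^{16\theta X_2(t+1)}\leq e^{-\theta}\sE e^{16\theta X_2(t)}+e^{64\theta}.
\end{equation*}
Iterating from the origin and using Fatou's lemma, we see that $m:=\pi(e^{16\theta x_2})$ is finite. In the burst chain, $16X_2(t)-X_3(t)\leq16X_2(0)+\sum_{s<t}\xi(s)$. Since $\sigma\geq B$, \eqref{eq:rho} and \eqref{eq:psi} yield
\begin{equation*}
\sE\psi(X(\sigma))\leq Cm\sum_{t\geq B}\rho^t+C\eps,
\end{equation*}
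and the lemma follows.
\end{proof}

User 3 is empty only near the beginning of a burst. To quantify this, let $F_t$ be the event that, among the slots before $t$, there are at least as many free slots as arrivals at user 3. Then $\{X_3(t)=0\}\subseteq F_t$. On $F_t$ we have $\sum_{s<t}\xi(s)\geq0$, so for $p\in\{1-\delta,1\}$, \eqref{eq:rho} gives
\begin{equation}
\sP(F_t)\leq\rho^t,\qquad \sP(F_t\text{ and some slot before $t$ is free})\leq Ct\delta\rho^t.
\label{eq:F}
\end{equation}
For the second bound, sum over the position of a free slot and apply \eqref{eq:rho} to the other $t-1$ slots.

The next lemma contains the effect described in the Introduction. For the burst chain, run forever, let
\begin{equation*}
K(p):=p\sum_{t\geq0}\sP(X_2(t)=0)
\end{equation*}
be the expected number of attempts that user 1 makes while user 2 is empty.

\begin{lemma} \label{lem:attempts}
We have $K(1-\delta)\leq K(1)-\sqrt\eps/128+C\eps<\infty$.
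\end{lemma}

\begin{proof}
Write $\mu_k:=\pi(x_2=k)$, and let $\nu$ be the mass that $\pi$ gives to the single state $(1,0)$. If $p=1$, user 2 is never served, so $K(1)=\mu_0/\eps$.

Now let $p=1-\delta$, and put $n_k:=\sum_{t\geq0}\sP(X_2(t)=k)$. User 2 can be served only in a free slot. Hence, for small $\eps$,
\begin{equation*}
\sE e^{-X_2(t+1)}\leq(1+2\delta)\big(1-\eps+\eps e^{-4}\big)\sE e^{-X_2(t)}\leq(1-\eps/2)\sE e^{-X_2(t)},
\end{equation*}
and so $n_k\leq2e^k/\eps$.

Let $s_k$ be the expected total number of successes of user 2 in slots with $X_2=k$, so that $s_k\leq\delta n_k$. An arrival always leaves at least four packets in the queue. For $k\leq3$ it follows that $n_k\leq\mu_k+(1-\eps)n_k+s_{k+1}$, that is,
\begin{equation}
n_k\leq\frac{\mu_k+s_{k+1}}{\eps}\leq\frac{\mu_k}{\eps}+\sqrt\eps\,n_{k+1}.
\label{eq:levels}
\end{equation}
By \eqref{eq:pi}, $\mu_k\leq16\eps$ for $k\geq1$. Starting from $n_4\leq C/\eps$, we get in turn
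\begin{equation}
n_3\leq C/\sqrt\eps,\qquad n_2\leq C,\qquad n_1\leq\mu_1/\eps+C\sqrt\eps.
\label{eq:n1}
\end{equation}

At the lowest level we use the exact success probabilities:
\begin{equation*}
s_1=\frac\delta4\left(n_1+\sum_{t\geq0}\sP\big(X(t)=(1,0)\big)\right).
\end{equation*}
The event $X(t)=(1,0)$ implies $F_t$. It also requires that $X_2(0)>0$ or that user 2 receives a batch before time $t$. This second event is independent of $F_t$ and has probability at most $(16+t)\eps$. By \eqref{eq:F}, the sum is at most $C\eps$. The first inequality in \eqref{eq:levels}, together with \eqref{eq:n1}, now gives
\begin{equation*}
n_0\leq\frac{\mu_0}{\eps}+\sqrt\eps\,\frac{\mu_1}{4\eps}+C\eps.
\end{equation*}
Since $K(1-\delta)=(1-\delta)n_0$ and $\delta/\eps=\sqrt\eps$, we conclude that
\begin{equation}
K(1-\delta)-K(1)\leq\sqrt\eps\left(\frac{\mu_1}{4\eps}-\mu_0\right)+C\eps.
\label{eq:K}
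\end{equation}

It remains to determine the sign of the bracket. The balance equation of the quiet chain for the set $\{x_2=0\}$ reads
\begin{equation*}
\mu_0=(1-\eps)\left(\mu_0+\frac{\mu_1+\nu}{4}\right).
\end{equation*}
Hence
\begin{equation*}
\frac{\mu_1}{4\eps}-\mu_0=\frac{\eps\mu_0}{1-\eps}-\frac{\nu}{4\eps}\leq2\eps-\frac{\nu}{4\eps}.
\end{equation*}
The quiet chain moves from the origin to $(1,0)$ in four steps if user 2 receives a batch and then succeeds three times, with no other arrivals. Thus
\begin{equation*}
\nu\geq\pi_{00}\,\eps\left(\frac78\right)^4\left(\frac{1-\eps}{2}\right)^3\geq\frac{\eps}{32}.
\end{equation*}
Substituting in \eqref{eq:K} completes the proof.
\end{proof}

\begin{lemma} \label{lem:near-one}
If $\eps$ is sufficiently small, then $J_B(1)$ remains bounded as $B\to\infty$, and
\begin{equation*}
\liminf_{B\to\infty}\big(J_B(1)-J_B(1-\delta)\big)>0.
\end{equation*}
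\end{lemma}

\begin{proof}
Since $\varphi_{11}=0$, we can write $\varphi=\varphi_{01}\one\{x_2=0\}+\chi$, where $|\chi|\leq C$ and $\chi$, like $a$, vanishes when $x_3>0$. For $p\in\{1-\delta,1\}$, Lemma \ref{lem:attempts} and \eqref{eq:F} show that the burst chain spends finite expected time outside the class $11$. By dominated convergence, the expected sum over $t<\sigma$ in \eqref{eq:J} tends, as $B\to\infty$, to
\begin{equation*}
S(p):=\varphi_{01}K(p)+\sum_{t\geq0}\sE\chi(X(t))+(1-p)\sum_{t\geq0}\sE(a-\chi)(X(t)).
\end{equation*}
By \eqref{eq:F}, the last term is at most $C\delta$ in absolute value.

To compare the middle terms, run the two burst chains with the same initial state and the same arrivals. They agree until the chain with $p=1-\delta$ has a free slot. Off the event $F_t$ for that chain, both have $X_3(t)>0$. By the second bound in \eqref{eq:F}, the middle terms differ by at most $C\delta$. Since $1/2\leq\varphi_{01}\leq C$, Lemma \ref{lem:attempts} yields
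\begin{equation*}
S(1)-S(1-\delta)\geq\sqrt\eps/256-C\eps.
\end{equation*}
By Lemma \ref{lem:after}, the remaining term in \eqref{eq:J} contributes at most $C\eps$ in the limit. Both assertions follow for small $\eps$.
\end{proof}

\begin{lemma} \label{lem:half}
We have $J_B(1/2)\to\infty$ as $B\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, the function $a+\varphi$ is nonnegative, and is at least $3/2$ at the origin. Since $\psi\geq0$ and $\sigma\geq B$,
\begin{equation*}
J_B(1/2)\geq\frac34\sum_{t<B}\sP\big(X(t)=(0,0)\big).
\end{equation*}
For $p=1/2$, the drift of $X_2+X_3$ in the burst chain is $4\eps+1/8-1/4<0$ away from the origin. So the origin is visited infinitely often almost surely, and the sum diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are finitely many events in \eqref{eq:events}, so we can fix $\eps$ such that Lemma \ref{lem:near-one} holds for all of them. By Lemmas \ref{lem:near-one} and \ref{lem:half}, we can then fix $B$ such that
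\begin{equation*}
J_B(1-\delta)<J_B(1)<J_B(1/2)
\end{equation*}
for all of them. By Lemma \ref{lem:reduction}, for a sufficiently small $\beta>0$ we have
\begin{equation*}
\sP_{1-\delta}(G)<\sP_1(G)<\sP_{1/2}(G)
\end{equation*}
for every $G$. Take $p':=1-\delta$. By continuity in $p$, \eqref{eq:main} holds for any $p''<1$ close enough to $1$. Stability was shown after Lemma \ref{lem:drift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
We use the saturation method of \cite{RE,Szp}. Add to the system of Theorem \ref{thm:main} an outside user who transmits in every slot with probability $\alpha\leq1/4$. Let $I(p,\alpha)$ be the stationary probability that users 1, 2 and 3 are all silent. By continuity in $\alpha$, we can fix $\alpha>0$ and then $\lambda_4$ such that
\begin{equation*}
\alpha I(p',\alpha)<\lambda_4<\alpha I(p'',\alpha)<\alpha I(1/2,\alpha).
\end{equation*}
Now let user 4 have transmission probability $\alpha$ and Bernoulli arrivals of rate $\lambda_4$. While its queue is nonempty, it acts exactly as the outside user does.

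Divide time into cycles at the instants when the first three queues are all empty. By Lemma \ref{lem:drift} and the discussion after it, the first such instant has finite mean, and the cycle lengths have exponential tails uniformly in $Q_4$. A cycle that starts with $Q_4=k$ can be coupled with a cycle of the system with the outside user, so that the two agree unless they last more than $k$ slots. As $k\to\infty$, the expected change of $Q_4$ over a cycle therefore tends to a positive multiple of $\lambda_4-\alpha I(p,\alpha)$.

For $p\in\{1/2,p''\}$ this limit is negative. The values of $Q_4$ at the starts of cycles form a Markov chain which can reach zero from every state. By Foster's criterion it does so in a finite expected number of cycles. As the cycles have bounded mean length, the four-user system is stable.

For $p=p'$, the ergodic theorem shows that the arrivals at user 4, minus the successes of the outside user, tend to $+\infty$ almost surely. In particular, this difference has a finite minimum. So if the four-user system starts from $(0,0,0,k)$ with $k$ large, then with positive probability $Q_4$ never vanishes and tends to infinity. That state can be reached from the empty state, and hence the system is unstable.
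\end{proof}

\end{document}
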